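\documentclass[12pt]{amsart}

\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diver}{div}

\title[Shooting for the Keller--Segel equation in the disk]{Unbounded mass solutions for the Keller--Segel equation in the disk by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions of the stationary Keller--Segel problem
$$
\left\{
\begin{array}{rcll}
-\Delta u+u&=&\la e^u,\ u>0&\mathrm{in}\ B_1\\
\partial_\nu u&=&0&\mathrm{on}\ \partial B_1
\end{array}\right.
$$
in the unit disk. Bonheure, Casteras, and Rom\'an obtained, for small $\la>0$, solutions with a bubble at the origin, a layer along the boundary, and mass of order $|\ln\la|$. We give a short and self-contained proof of their theorem. It uses one change of variables and the intermediate value theorem, and needs neither an approximate solution nor a linear theory. We also correct the growth rate of $u_\la(0)$ in the original statement. With $I_0$ the modified Bessel function, the solutions satisfy
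$$
\lim_{\la\to0}\frac{u_\la(0)}{|\ln\la|}=2-\frac1{I_0(1)}\quad\mbox{and}\quad
\lim_{\la\to0}\frac1{|\ln\la|}\int_{B_1}\la e^{u_\la}\,dx=2\pi\frac{I_0'(1)}{I_0(1)}.
$$
\end{abstract}

\maketitle

\section{Introduction}
Many cells move towards higher concentrations of a chemical that they secrete themselves, and this mechanism, a form of chemotaxis, can make a population aggregate. In the simplest version of the model of Keller and Segel \cite{KS}, the cell density $v>0$ and the chemical concentration $u>0$ evolve in a bounded domain $\Omega\subset\R^n$ according to
$$
\partial_tv=\Delta v-\diver(v\nabla u),\qquad \partial_tu=\Delta u-u+v,
$$
with homogeneous Neumann conditions. The survey \cite{Hor} describes the model and its dynamics. For a steady state, testing the first equation with $\ln v-u$ shows that $v=\la e^u$ for a constant $\la>0$. What remains is the Keller--Segel equation
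\begin{equation}\label{ks}
\left\{
\begin{array}{rcll}
-\Delta u+u&=&\la e^u,\ u>0&\mathrm{in}\ \Omega\\
\partial_\nu u&=&0&\mathrm{on}\ \partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outer normal. The quantity $\int_\Omega\la e^u$ is called the mass of $u$.

Nonconstant steady states were found by Schaaf \cite{Sch} on an interval, by Biler \cite{Bil} in balls, and by Senba and Suzuki \cite{SS} and Wang and Wei \cite{WW} in planar domains. In the plane, when the mass stays bounded as $\la\to0$, it can only concentrate at finitely many points, in amounts of $8\pi$ in the interior and $4\pi$ on the boundary \cite{SS}. Del Pino and Wei \cite{dPW} produced solutions with any prescribed numbers of such points. Around each point, their solutions resemble a \emph{bubble}, that is, a finite mass solution of $-\Delta V=\la e^V$ in $\R^2$.

Unbounded mass comes with a different kind of concentration. Pistoia and Vaira \cite{PV} found radial solutions in a ball whose mass, of order $|\ln\la|$, lies in a thin \emph{layer} along the boundary, modeled on $-W''=e^W$ in $\R$. Boundary layers in general planar domains are due to del Pino, Pistoia, and Vaira \cite{dPPV}. Bonheure, Casteras, and Noris \cite{BCN1,BCN2} studied the radial bifurcation branches and obtained solutions with layers on interior spheres.

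\medskip
From here on $\Omega=B_1\subset\R^2$, where $B_r$ is the open disk of radius $r$ about the origin. Bonheure, Casteras, and Rom\'an \cite{BCR} showed that a bubble and a boundary layer can occur in the same solution. Their proof, the only one known to us, glues an approximate solution from five pieces, one of which is the third order boundary expansion of \cite{PV}. It then inverts the linearized operator in weighted norms and applies the contraction principle. Our purpose is to give an elementary proof of their theorem.

We write $I=I_0$ for the modified Bessel function and set
$$
L=|\ln\la|,\qquad \gamma=\frac{I'(1)}{I(1)}.
$$
For $\A>0$, let $G_\A$ be the radial solution of
\begin{equation}\label{green}
-\Delta G_\A+G_\A=0\ \mbox{ in }B_1\setminus\{0\},\qquad
\lim_{r\to0^+}\frac{G_\A(r)}{|\ln r|}=\frac4\A,\qquad G_\A(1)=1.
\end{equation}
The symbol $\delta_{\partial B_1}$ stands for arclength measure on $\partial B_1$.

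\begin{thm}\label{main}
For every sufficiently small $\la>0$, problem \eqref{ks} has a radial solution $u_\la$ in $B_1$, and these solutions satisfy
\begin{equation}\label{limits}
\lim_{\la\to0}\frac{u_\la(0)}{L}=2-\frac1{I(1)}\quad\mbox{and}\quad
\lim_{\la\to0}\frac1L\int_{B_1}\la e^{u_\la}\,dx=2\pi\gamma.
\end{equation}
Moreover, let $\ep_\la$ and $\A_\la$ be any positive numbers such that, as $\la\to0$,
\begin{equation}\label{param}
\ep_\la\to0,\qquad \A_\la=L+\ln\frac4{\ep_\la^2}+o(1),\qquad \ep_\la\A_\la G_{\A_\la}'(1)\to\sqrt2.
\end{equation}
Then
\begin{equation}\label{profile}
u_\la-\A_\la G_{\A_\la}\to0\quad\mbox{uniformly on compact subsets of }B_1\setminus\{0\},
\end{equation}
and, as measures,
\begin{equation}\label{measures}
\la e^{u_\la}\rightharpoonup8\pi\delta_0\quad\mathrm{in}\ B_{1/2},\qquad
\ep_\la\la e^{u_\la}\rightharpoonup\sqrt2\,\delta_{\partial B_1}\quad\mathrm{in}\ \overline B_1\setminus B_{1/2}.
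\end{equation}
\end{thm}

The implicitly defined parameters of \cite{BCR} satisfy \eqref{param}, and so does the explicit choice $\ep_\la=\sqrt2/(\gamma L)$, $\A_\la=L+\ln(2\gamma^2L^2)$; see Section \ref{sec2}. Thus Theorem \ref{main} contains every assertion of \cite[Theorem 1.1]{BCR} except one, which has to be corrected. The limit of $u_\la(0)/L$ is given as $\infty$ in that theorem (in the version dated June 1, 2021) and as $0$ in the abstract of that paper. Neither value is possible. We prove in Appendix \ref{app} that all radial solutions obey $u(0)\le(2+o(1))L$, and that $u(0)=o(L)$ forces the mass to tend to zero. The slip concerns only the statement: evaluating the ansatz of \cite{BCR} at the origin gives the value $2-1/I(1)\approx1.21$ in \eqref{limits}.

\medskip
We prove Theorem \ref{main} by shooting from the origin. The solution with $u(0)=(2-1/I(\rho))L$ first forms a bubble. It then follows $LI(r)/I(\rho)$ until it returns to the level $L$, near $r=\rho$, and it reaches a local maximum right afterwards. We adjust $\rho$ so that this maximum is at $r=1$. The bubble and the layer are handled by the same computation, because both are governed by $w''+e^w=g$ with a comparatively small $g$: the former in the variable $\ln r$, the latter in the variable $r$.

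The division into three regions and the form of \eqref{param} come from \cite{PV,BCR}. Shooting is a standard tool for radial Neumann problems; see for instance \cite{BSS,BoCN}. The Emden--Fowler variable is classical for exponential nonlinearities \cite{JL}, and the comparison of a solution of large initial height with an explicit Liouville profile is in the spirit of Atkinson and Peletier \cite{AP}. Our change of variables is the usual variation of constants, applied to the explicit solutions of $w''+e^w=0$. Apart from basic facts on ordinary differential equations, no outside result is used.

\medskip
Section \ref{sec2} computes $G_\A$ and the parameters in \eqref{param}. Section \ref{sec3} follows the solution of the initial value problem through the three regions, and Section \ref{sec4} completes the proof of Theorem \ref{main}. Appendix \ref{app} justifies the correction described above.

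\section{Green's function}\label{sec2}
The function $I(r)=\sum_{k\ge0}(r/2)^{2k}/(k!)^2$ solves $(rI')'=rI$. It satisfies $I(0)=1$, $I(1)<2$, $I'>0$ on $(0,\infty)$, and $I'(r)=O(r)$ as $r\to0$. Reduction of order gives the second solution
$$
K(r)=I(r)\int_r^1\frac{ds}{sI(s)^2},
$$
for which $K(1)=0$, $K'(1)=-1/I(1)$, and $K(r)/|\ln r|\to1$ as $r\to0$. Hence \eqref{green} has exactly one radial solution, and
\begin{equation}\label{G}
\A G_\A=\A\frac{I}{I(1)}+4K,\qquad G_\A'(1)=\gamma-\frac{4}{\A I(1)}.
\end{equation}

\begin{lem}\label{lemparam}
The conditions \eqref{param} are equivalent to
\begin{equation}\label{explicit}
\ep_\la L\to\frac{\sqrt2}{\gamma}\quad\mbox{and}\quad \A_\la=L+\ln(2\gamma^2L^2)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Either set of conditions gives $\A_\la\to\infty$, and so $G_{\A_\la}'(1)\to\gamma$ by \eqref{G}. It is then clear that \eqref{explicit} implies \eqref{param}. Conversely, \eqref{param} yields $\ep_\la\A_\la\to\sqrt2/\gamma$, and hence $\A_\la=L+\ln(2\gamma^2\A_\la^2)+o(1)$. Therefore $\A_\la/L\to1$, and \eqref{explicit} follows.
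\end{proof}

The rest of this section serves only to compare with \cite{BCR}. With $q=G_\A'(1)$, the parameters $\ep=\ep_\la\to0$ and $\A=\A_\la$ of \cite[Section 3]{BCR} are defined by
\begin{equation}\label{theirs}
q\A=\frac{\sqrt2}{\ep}+\frac{\ln4}{q}-2+\zeta_1\ep,\qquad L+\ln\frac4{\ep^2}=\A-\nu_2\ep.
\end{equation}
Here $\zeta_1$ and $\nu_2$ are coefficients of a boundary expansion. Their values play no role, and we allow them to be any bounded continuous functions of $\A$, for $\A$ large. The second equation gives the second condition in \eqref{param}, whence $\A\to\infty$ and $q\to\gamma$. The first equation, multiplied by $\ep$, then gives the third condition.

The system \eqref{theirs} is solvable for small $\la$. Indeed, for large $\A$ the first equation has a root $\ep(\A)\sim\sqrt2/(\gamma\A)$ that is continuous in $\A$. The function $\A-\nu_2\ep(\A)-\ln(4/\ep(\A)^2)$ is then continuous and tends to infinity, so it takes every large value $L$.

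\section{The initial value problem}\label{sec3}
For $\la\in(0,1)$ and $a>0$, let $u$ be the solution of
\begin{equation}\label{ivp}
(ru')'=r(u-\la e^u),\qquad u(0)=a,\quad u'(0)=0.
\end{equation}
Local existence, uniqueness, and continuous dependence on $a$ follow as usual from the integral equation $u(r)=a+\int_0^rs\ln(r/s)(u-\la e^u)\,ds$. We introduce the weighted mass
$$
m(r)=\int_0^r\la e^{u(s)}I(s)\,s\,ds.
$$
Since $(r(uI'-u'I))'=r\la e^uI$, we have
\begin{equation}\label{wronskian}
m=r(uI'-u'I),\quad\mbox{that is,}\quad\Big(\frac uI\Big)'=-\frac{m}{rI^2}.
\end{equation}
In particular, $u/I$ is decreasing, so that
\begin{equation}\label{upper}
u\le aI\quad\mbox{and}\quad u'\le\frac{I'}{I}\,u.
\end{equation}
It follows that $m$, and then $u$ and $u'$, stay bounded on bounded intervals. Thus $u$ is defined on $[0,\infty)$.

The next proposition collects everything we need about \eqref{ivp}. Note that $\la e^u=e^{u-L}$, so the nonlinear term is at most $1$ wherever $u\le L$.

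\begin{prop}\label{shoot}
For $\rho\in[\frac12,\frac32]$, let $u$ solve \eqref{ivp} with
$$
a=\Big(2-\frac1{I(\rho)}\Big)L,
$$
and put $r_0=1/a$. If $\la$ is small enough, independently of $\rho$, there are radii $r_0<r_1<R$ with the following properties. All error terms are uniform in $\rho$ and $r$ as $\la\to0$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item We have $u>0$ on $[0,r_0]$, and $m(r_0)=4+o(1)$.
\item We have $u<L$ on $[r_0,r_1)$, $u(r_1)=L$, and $r_1=\rho+o(1)$. Moreover,
$$
\frac uL=\frac{I}{I(\rho)}+o(1)\ \mbox{ on }[r_0,r_1],\qquad p:=u'(r_1)=\frac{I'(r_1)}{I(r_1)}L+O(1).
$$
\item We have $u'>0$ on $[r_1,R)$, $u'(R)=0$, and $p\,(R-r_1)=\ln(2p^2)+o(1)$.
\item For fixed $\la$, the radius $R$ is a continuous function of $\rho$.
\end{enumerate}
\end{prop}

We prepare the proof with two lemmas.

\subsection{A change of variables}
The solutions of $w''+e^w=0$ are given by $e^w=c^2/(2\cosh^2\tau)$, where $c>0$ is constant and $\tau'=c/2$. We use $c$ and $\tau$ as coordinates in the presence of a forcing term.

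\begin{lem}\label{change}
Let $w$ be a $C^2$ solution of $w''+e^w=g$ on an interval. Define $c>0$ and $\tau\in\R$ by $c^2=(w')^2+2e^w$ and $w'=-c\tanh\tau$. Then
\begin{equation}\label{ctau}
e^w=\frac{c^2}{2\cosh^2\tau},\qquad |c'|\le|g|,\qquad \tau'=\frac c2-\frac gc.
\end{equation}
\end{lem}

\begin{proof}
Since $|w'|<c$, the function $\tau$ is well defined and $C^1$. The first identity is $2e^w=c^2(1-\tanh^2\tau)$. Next, $cc'=(w''+e^w)w'=gw'$, so $c'=-g\tanh\tau$. Finally, differentiating $w'=-c\tanh\tau$ gives
$$
g-\frac{c^2}{2\cosh^2\tau}=g\tanh^2\tau-\frac{c\,\tau'}{\cosh^2\tau},
$$
which is $c\tau'=c^2/2-g$.
\end{proof}

\subsection{The bubble}
The following estimate holds for every large initial height.

\begin{lem}\label{bubble}
Let $u$ solve \eqref{ivp} with $a\ge1$, and put
$$
\sigma^2=8e^{L-a},\qquad V(r)=a-2\ln\Big(1+\frac{r^2}{\sigma^2}\Big).
$$
If $0<r\le1/a$ and $u\ge0$ on $[0,r]$, then
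$$
|u(r)-V(r)|+r|u'(r)-V'(r)|\le Car^2,
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
For $t\le\ln r$, the function $w(t)=u(e^t)-L+2t$ solves $w''+e^w=g$ with $g=e^{2t}u(e^t)$. By \eqref{upper}, $0\le g\le2ae^{2t}$. Let $c$ and $\tau$ be as in Lemma \ref{change}.

As $t\to-\infty$, we have $w'\to2$ and $e^w\sim8e^{2t}/\sigma^2$. Hence $c\to2$ and $\tau\to-\infty$. The first identity in \eqref{ctau} then gives $e^w\sim8e^{2\tau}$, and so $\tau-t\to-\ln\sigma$.

We now integrate \eqref{ctau} from $-\infty$. First, $|c-2|\le ae^{2t}\le1$, and therefore $|\tau'-1|\le3ae^{2t}$. At $t=\ln r$ we thus have
$$
c=2+O(ar^2),\qquad \tau=\ln\frac r\sigma+O(ar^2).
$$
Since $c\in[1,3]$, and since $\tanh$ and $\ln\cosh$ are Lipschitz on $\R$, it follows that
$$
w=\ln\frac{8\sigma^2r^2}{(\sigma^2+r^2)^2}+O(ar^2),\qquad w'=2\,\frac{\sigma^2-r^2}{\sigma^2+r^2}+O(ar^2).
$$
As $u=w+L-2\ln r$ and $ru'=w'-2$, this is the claim.
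\end{proof}

\subsection{From the bubble to the layer}

\begin{proof}[Proof of Proposition \ref{shoot}]
Throughout, $\la$ is small and constants do not depend on $\rho$. Observe that $L<a<2L$.

\medskip
\noindent{\bf Step 1.} The region near the origin.

\smallskip
Since $I(\rho)\ge I(\frac12)>1$, the number $\sigma^2=8\exp(-(1-1/I(\rho))L)$ is exponentially small in $L$. Hence $\sigma/r_0\to0$, and
$$
V(r_0)=2L-a+O(\ln L)=\frac L{I(\rho)}+O(\ln L),\qquad r_0V'(r_0)=-4+o(1).
$$
The function $V$ is decreasing, and Lemma \ref{bubble} gives $|u-V|\le C/a$ up to the first zero of $u$ in $[0,r_0]$, if there is one. So there is no such zero, and the lemma applies at $r_0$:
\begin{equation}\label{exit}
u(r_0)=\frac L{I(\rho)}+O(\ln L),\qquad r_0u'(r_0)=-4+o(1).
\end{equation}
Since $I(r_0)=1+O(L^{-2})$ and $r_0I'(r_0)=O(L^{-2})$, the first identity in \eqref{wronskian} gives $m(r_0)=4+o(1)$. This proves (i).

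\medskip
\noindent{\bf Step 2.} The intermediate region.

\smallskip
By \eqref{exit}, $u(r_0)<L$. Let $r_1$ be the largest number in $(r_0,2]$ such that $u<L$ on $[r_0,r_1)$. On this interval $\la e^u\le1$, and so $m=O(1)$. Integrating \eqref{wronskian} from $r_0$ and using \eqref{exit}, we obtain
$$
\frac uI=\frac L{I(\rho)}+O(\ln L)\quad\mbox{on }[r_0,r_1].
$$
Because $I(2)/I(\rho)\ge I(2)/I(\frac32)>1$, this excludes $r_1=2$. Thus $u(r_1)=L$, which gives $I(r_1)=I(\rho)+o(1)$ and hence $r_1=\rho+o(1)$. The formula for $p$ is \eqref{wronskian} at $r_1$. This proves (ii). In particular, $L/C\le p\le CL$.

\medskip
\noindent{\bf Step 3.} The layer.

\smallskip
Let $R$ be the largest number in $(r_1,r_1+L^{-1/2}]$ such that $u'>0$ on $[r_1,R)$. On $[r_1,R]$, the bounds \eqref{upper} give $L\le u\le CL$ and $0\le u'\le CL$. So $w=u-L$, as a function of $r$, solves
$$
w''+e^w=g,\qquad g=u-\frac{u'}r=O(L).
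$$
We apply Lemma \ref{change}. At $r_1$ we have $w=0$ and $w'=p$, so that $c(r_1)=\sqrt{p^2+2}$ and $\sinh\tau(r_1)=-p/\sqrt2$. Therefore $2\tau(r_1)=-\ln(2p^2)+o(1)$. By \eqref{ctau}, on $[r_1,R]$ we have first $c=p+O(L^{1/2})$ and then $2\tau'=p+O(L^{1/2})$. Integrating, we find
\begin{equation}\label{tauR}
2\tau(R)=\big(1+O(L^{-1/2})\big)\,p\,(R-r_1)-\ln(2p^2)+o(1).
\end{equation}
Now $\tau(R)\le0$, because $u'(R)\ge0$. Hence $p\,(R-r_1)=O(\ln L)$, and in particular $R-r_1<L^{-1/2}$. By the definition of $R$, this forces $u'(R)=0$, that is, $\tau(R)=0$. Then \eqref{tauR} gives (iii).

\medskip
\noindent{\bf Step 4.} Continuity.

\smallskip
The radius $r_1$ is the first zero of $u-L$ in $[r_0,\infty)$, and $R$ is the first zero of $u'$ in $[r_1,\infty)$. Neither is the left endpoint of its interval. Both zeros are simple, since $u'(r_1)=p>0$ and $u''(R)=-c(R)\tau'(R)<0$. As $r_0$ is continuous in $\rho$, and $u$ depends continuously on $\rho$ in $C^2_{\mathrm{loc}}(0,\infty)$, first $r_1$ and then $R$ are continuous in $\rho$.
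\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}
\begin{proof}
We use the notation of Proposition \ref{shoot} and refer to its items (i)--(iv).

\medskip
\noindent{\bf Step 1.} Existence.

\smallskip
By (ii) and (iii), $R-r_1=O(L^{-1}\ln L)$ and $R=\rho+o(1)$, uniformly in $\rho$. Hence, for small $\la$, we have $R<1$ when $\rho=\frac12$ and $R>1$ when $\rho=\frac32$. By (iv) and the intermediate value theorem, there is $\rho=\rho_\la$ for which $R=1$, and necessarily $\rho_\la\to1$. Fix this value and set $u_\la(x)=u(|x|)$. Then $u'(1)=0$, and $u>0$ on $[0,1]$ by (i)--(iii). So $u_\la$ solves \eqref{ks}, and
$$
\frac{u_\la(0)}L=2-\frac1{I(\rho_\la)}\to2-\frac1{I(1)}.
$$

\medskip
\noindent{\bf Step 2.} The mass.

\smallskip
Since $r_0\to0$ and $r_1\to1$, every fixed $r\in(0,1)$ eventually lies in $[r_0,r_1]$. By (ii), $u(r)/L\to I(r)/I(1)<1$, and so $\la e^{u(r)}\to0$. As $\la e^u\le1$ on $[r_0,r_1]$, dominated convergence gives $m(r_1)-m(r_0)\to0$. Together with (i), this shows that
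\begin{equation}\label{m4}
m=4+o(1)\quad\mbox{uniformly on }[r_0,r_1].
\end{equation}
On the other hand, $m(1)=u(1)I'(1)$ by \eqref{wronskian}. On $[r_1,1]$ the function $u$ increases and $u/I$ decreases, so $L\le u(1)\le LI(1)/I(r_1)$. Therefore
\begin{equation}\label{m1}
\frac{m(1)}L\to I'(1).
\end{equation}
The positive radial measure $I\la e^{u_\la}dx$ gives mass $2\pi m(r)$ to $B_r$. By \eqref{m4}, it converges to $8\pi\delta_0$ in $B_{1/2}$. By \eqref{m4} and \eqref{m1}, its quotient by $L$ converges to $I'(1)\delta_{\partial B_1}$ in $\overline B_1$. Dividing by the continuous positive function $I$, we get
$$
\la e^{u_\la}\rightharpoonup8\pi\delta_0\quad\mbox{in }B_{1/2},\qquad
\frac{\la e^{u_\la}}L\rightharpoonup\gamma\,\delta_{\partial B_1}\quad\mbox{in }\overline B_1.
$$
Testing the second convergence with the constant $1$ completes the proof of \eqref{limits}. Since $\ep_\la L\to\sqrt2/\gamma$ by Lemma \ref{lemparam}, we also obtain \eqref{measures}.

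\medskip
\noindent{\bf Step 3.} The profile.

\smallskip
Since $1-r_1=O(L^{-1}\ln L)$, item (ii) gives $p=\gamma L+O(\ln L)$. Then (iii) becomes
$$
\gamma L(1-r_1)=\ln(2\gamma^2L^2)+o(1).
$$
By Taylor's formula and Lemma \ref{lemparam},
$$
\frac{LI(1)}{I(r_1)}=L+\gamma L(1-r_1)+O\big(L(1-r_1)^2\big)=\A_\la+o(1).
$$
Finally, we integrate \eqref{wronskian} from $r$ to $r_1$ and use $u(r_1)=L$ and \eqref{m4}. Uniformly for $r$ in a compact subset of $(0,1)$,
$$
\frac{u(r)}{I(r)}=\frac L{I(r_1)}+\int_r^{r_1}\frac{m(s)}{sI(s)^2}\,ds
=\frac{\A_\la}{I(1)}+4\int_r^1\frac{ds}{sI(s)^2}+o(1).
$$
In view of \eqref{G}, multiplying by $I(r)$ gives \eqref{profile}.
\end{proof}

\appendix
\section{An estimate at the origin}\label{app}
The following lemma is not needed for Theorem \ref{main}. It shows that the first limit in \eqref{limits} cannot be replaced by $\infty$ or by $0$, whichever radial solutions are chosen.

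\begin{lem}
Let $u_\la$ be any family of radial solutions of \eqref{ks} in $B_1$, with $\la\to0$. Then $\limsup u_\la(0)/L\le2$. If $u_\la(0)/L\to0$, then $\int_{B_1}\la e^{u_\la}\,dx\to0$.
\end{lem}

\begin{proof}
Let $a=u_\la(0)$. For the first claim we may assume that $a>1$. Since $u_\la$ is positive, Lemma \ref{bubble} applies at $r=1/a$ and gives
$$
0<u_\la(1/a)\le a+2\ln(a^2\sigma^2)+C=2L-a+4\ln a+2\ln8+C.
$$
Hence $a\le(2+o(1))L$. If $a=o(L)$, then \eqref{upper} gives $\la e^{u_\la}\le e^{2a-L}\to0$ uniformly in $B_1$, which proves the second claim.
\end{proof}

\end{document}
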